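\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\p{\partial}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Gursky-Streets equations]{A short proof of the $C^{1,1}$ estimate for the Gursky-Streets equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. He solved the perturbed geodesic equation of the Gursky-Streets metric in dimension $n\geq 4$, with a $C^{1,1}$ bound that persists as the right hand side tends to zero. We give a short, self-contained proof of his theorem. One application of the maximum principle yields both the gradient estimate and the second order estimate on the boundary. The Laplacian is then bounded linearly by $\sup|\nabla u_t|$, and dimension four needs no separate treatment. The estimates use no formula for the coefficients of the linearized operator, and they apply unchanged to $\sigma_k$ for $2\leq k\leq n/2$.
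\end{abstract}

\maketitle

\section{Introduction}

Gursky and Streets \cite{GS} equipped the conformal metrics of positive scalar curvature and positive $\sigma_2$-curvature on a closed four-manifold with a formal Riemannian structure. They used it to prove that the $\sigma_2$-Yamabe problem has only one solution up to scaling, except on the round sphere. As in X. Chen's work on the space of K\"ahler metrics \cite{Chen}, the main analytic problem is to join two given points by a geodesic with bounded second derivatives.

Let $(M^n,g)$ be a closed Riemannian manifold with Schouten tensor $A$. The metric $e^{-2u}g$ has Schouten tensor
\[
A_u=A+\nabla^2u+\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2g .
\]
For a symmetric matrix $r$, let $\sigma_k(r)$ be the $k$-th elementary symmetric function of its eigenvalues, and let $T_{k-1}(r)=\p\sigma_k/\p r$ be the Newton transformation. Put $\Gamma_k^+=\{r:\sigma_1(r),\dots,\sigma_k(r)>0\}$. Tensors are identified with matrices by means of $g$-orthonormal frames. On $X=[0,1]\times M$ we consider the Dirichlet problem
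\begin{equation}\label{main}
\begin{split}
&u_{tt}\,\sigma_k(A_u)-\langle T_{k-1}(A_u),\nabla u_t\otimes\nabla u_t\rangle=f,\\
&u(0,\cdot)=\varphi_0,\qquad u(1,\cdot)=\varphi_1 .
\end{split}
\end{equation}
The geodesics of \cite{GS} correspond to $n=4$, $k=2$ and $f=0$. Gursky and Streets obtained uniform $C^1$ estimates for a regularization of \eqref{main}. The following theorem, for $k=2$ and $n\geq4$, is the main result of W. He \cite{He}. He, Xu and Zhang \cite{HXZ} extended it to larger $k$.

\begin{thm}\label{thm1}
Let $2\leq k\leq n/2$, and let $\varphi_0,\varphi_1\in C^\infty(M)$ satisfy $A_{\varphi_0},A_{\varphi_1}\in\Gamma_k^+$. For every positive $f\in C^\infty(X)$, the problem \eqref{main} has exactly one solution $u\in C^\infty(X)$. This solution satisfies $A_u\in\Gamma_k^+$, $u_{tt}>0$ and
\[
|u|+|u_t|\leq C_0,\qquad |\nabla u|+u_{tt}+|\nabla u_t|+|\nabla^2u|\leq C .
\]
\end{thm}

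\begin{rmk}
The constant $C_0$ depends only on $(M,g)$, $k$, $\varphi_0$, $\varphi_1$ and an upper bound for $f$. Throughout the paper, $C$ and $c$ are positive constants which may change from line to line. They depend only on $(M,g)$, $k$, $\varphi_0$, $\varphi_1$ and an upper bound for
\begin{equation}\label{data}
\psi+|\nabla\psi|+|\psi_{tt}|+|\Delta\psi|,\qquad\text{where }\psi=f^{1/(k+1)} .
\end{equation}
By the chain rule, \eqref{data} is controlled by $\sup\{f+f^{-1}(|\nabla f|+|f_t|+|f_{tt}|+|\Delta f|)\}$, which is the quantity used in \cite{He}. No lower bound for $f$ is involved.
\end{rmk}

Letting $f$ tend to zero, one obtains the geodesics of \cite{He,HXZ}.

\begin{thm}\label{thm2}
For $k,\varphi_0,\varphi_1$ as above, there is $u\in C^{1,1}(X)$ with boundary values $\varphi_0,\varphi_1$ such that, almost everywhere, $A_u\in\overline{\Gamma_k^+}$, $u_{tt}\geq0$, and the equation in \eqref{main} holds with $f=0$.
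\end{thm}

Our purpose is to give a simpler proof of these theorems. For their geometric applications we refer to \cite{GS,He}.

\begin{rmk}
The proof in \cite{He} works with an explicit expression for the linearized operator. It bounds the gradient following \cite{GS}, and it quotes the second order boundary estimate from \cite{GS}. It then bounds $\Delta u$ by one argument for $n\geq5$ and by a considerably harder one for $n=4$. The estimates of \cite{HXZ}, and those of Huang, Sui and Xie \cite{HSX} for a more general equation, are also based on the explicit linearization.

Here we use only that the operator is concave, elliptic and homogeneous of degree one, together with the elementary inequalities \eqref{size} and Lemma \ref{positivity}. Let $U$ be a strict subsolution and $w=U-u$. There are two main simplifications.
\begin{enumerate}
\item We apply the maximum principle to the \emph{norm} $|\nabla w|$, with the barrier $e^w-1$. Both vanish on $\p X$, and the outcome is $|\nabla w|\leq Ct(1-t)$. This bounds $\nabla u$ on $X$ and $\nabla u_t$ on $\p X$ at once, so the usual barrier argument at the boundary is not needed.
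\item We aim only at the linear bound $\Delta u\leq C(1+\sup|\nabla u_t|)$. At this scale all error terms are absorbed by $w$, in every dimension. The bound suffices because $|\nabla u_t|^2\leq u_{tt}\sigma_1(A_u)$.
\end{enumerate}
The only results we quote are the classical properties of $\Gamma_k^+$ and standard elliptic theory, including the Evans-Krylov estimate.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. From \cite{He} we take the subsolution $U$, the bounds on $u$ and $u_t$, the sign of the form $q$ below and its use for $u_{tt}$, and the idea of letting an unknown supremum enter the estimate of $\Delta u$. The use of $U-u$ as a barrier in second order estimates follows B. Guan \cite{Guan}; see also \cite{GJ}. The quantity $\Delta u+|\nabla u|^2$ is familiar from S. Chen's local estimates \cite{SChen}, and it is part of the test function in \cite{He}. The concavity of the operator was proved by a long computation in \cite{He} (for $k=2$, in logarithmic form) and by hyperbolic polynomials in \cite{HXZ}. X. Jin \cite[Section 2]{Jin} recently gave a short argument with Schur complements for a closely related operator on Hermitian matrices. The Appendix is that argument with different exponents, and we claim no novelty for it.
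\end{rmk}

\section{Preliminary}

We give $X$ the metric $I=dt^2+g$ and write $D=(\p_t,\nabla)$ for its connection. Greek indices run from $0$ to $n$, with $0$ for the $t$-direction. Latin indices run from $1$ to $n$. Subscripts on functions denote covariant derivatives, and repeated indices are summed. Tensors on $M$ are extended by zero in the $t$-direction. We always assume $2\leq k\leq n/2$. The following facts are classical \cite{Garding,CNS}.

\begin{prop}\label{garding}
The set $\Gamma_k^+$ is an open convex cone which contains the positive definite matrices, and it is a connected component of $\{\sigma_k>0\}$. On $\Gamma_k^+$, the matrix $T_{k-1}$ is positive definite and the function $\sigma_k^{1/k}$ is concave.
\end{prop}

In particular $\Gamma_k^++\overline{\Gamma_k^+}\subset\Gamma_k^+$. For a symmetric matrix $R$ of size $n+1$, write
\[
R=\begin{pmatrix}x&Y\\ Y^t&r\end{pmatrix},\qquad F(R)=x\,\sigma_k(r)-\langle T_{k-1}(r),Y\otimes Y\rangle .
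\]
Let $\cK=\{R: r\in\Gamma_k^+,\ F(R)>0\}$, and let $G=F^{1/(k+1)}$ on $\overline\cK$. The function $G$ is homogeneous of degree one. The next lemma is proved in the Appendix.

\begin{lemma}\label{concavity}
The set $\cK$ is an open convex cone, and $F=0$ on $\p\cK$. On $\cK$ the function $G$ is concave, the matrix $\p G/\p R$ is positive definite, and
\begin{equation}\label{size}
x>0,\qquad |Y|^2\leq x\,\sigma_1(r),\qquad |r|\leq\sigma_1(r).
\end{equation}
\end{lemma}

For $\xi\in T^*M$ let $N(\xi)=\frac12|\xi|^2g-\xi\otimes\xi$. For a function $u$ on $X$ let
\[
R_u=D^2u+A-N(\nabla u)=\begin{pmatrix}u_{tt}&\nabla u_t\\ \nabla u_t&A_u\end{pmatrix}.
\]
The equation in \eqref{main} reads $F(R_u)=f$. If $f>0$, every $C^2$ solution of \eqref{main} satisfies $R_u\in\cK$ on $X$. Indeed, this holds at $t=0$, and $R_u$ never meets $\p\cK$, where $F=0$. So the equation is equivalent to
\begin{equation}\label{eqG}
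G(R_u)=\psi,\qquad R_u\in\cK .
\end{equation}

Fix a smooth function $u$ with $R_u\in\cK$. Let $a=(a^{\alpha\beta})$ be the positive definite matrix $\frac{\p G}{\p R}(R_u)$, and put
\[
\tau=a^{ii},\qquad \cT=a^{00}+\tau,\qquad |\eta|_a^2=a^{\alpha\beta}\eta_\alpha\eta_\beta .
\]
Then $|a^{ij}|\leq\tau$ and $|a^{\alpha\beta}|\leq\cT$. Euler's identity gives $\langle a,R_u\rangle=G(R_u)$, so concavity gives
\begin{equation}\label{support}
\langle a,P\rangle\geq G(P)\geq0\qquad\text{for all }P\in\overline\cK .
\end{equation}
In particular $\cT\geq G(I)\geq1$, so bounded terms can always be absorbed into $C\cT$. The gradient terms of $A_u$ enter through the quadratic form
\[
q(\xi)=\langle a,N(\xi)\rangle=\tfrac12\tau|\xi|^2-|\xi|_a^2,\qquad\xi\in T^*M .
\]
The assumption $2k\leq n$ is used only in the following lemma.

\begin{lemma}\label{positivity}
For $\xi\in T^*M$ we have $N(\xi)\in\overline{\Gamma_k^+}$ and $q(\xi)\geq0$. Moreover, if $\eta=\eta_0\,dt+\xi$ and $0\leq\theta\leq1$, then
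\begin{equation}\label{key}
q(\xi)+|\eta|_a^2\geq\theta\left(\tfrac14\tau|\xi|^2-\eta_0^2\,\cT\right).
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon>0$, the eigenvalues of $N(\xi)+\epsilon g$ are a positive multiple of $(-s,1,\dots,1)$ for some $s<1$. For $1\leq j\leq n/2$,
\[
\sigma_j(-s,1,\dots,1)=\tbinom{n-1}{j}-s\tbinom{n-1}{j-1}>0 .
\]
Hence $N(\xi)+\epsilon g\in\Gamma_k^+$, and therefore $N(\xi)+\epsilon I\in\cK$. Letting $\epsilon\to0$ and using \eqref{support}, we get the first two claims. Since $\xi=\eta-\eta_0\,dt$,
\[
\tau|\xi|^2=2q(\xi)+2|\xi|_a^2\leq 4q(\xi)+4|\eta|_a^2+4\eta_0^2\,a^{00}.
\]
This gives \eqref{key} for $\theta=1$. The general case follows because the left side of \eqref{key} is nonnegative.
\end{proof}

The linearization of $G(R_u)$ at $u$ is
\[
\cL=a^{\alpha\beta}D_\alpha D_\beta+(2a^{ij}u_i-\tau u_j)\nabla_j .
\]
We let $\cL$ act on tensors by the same formula. It is elliptic with no zeroth order term, so a function $v$ with $\cL v\geq0$ attains its maximum on $\p X$. Since $q$ is quadratic, every smooth function $v$ satisfies the identity
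\begin{equation}\label{difference}
\cL(v-u)=\langle a,R_v\rangle-G(R_u)+q(\nabla v-\nabla u).
\end{equation}

\begin{prop}\label{comparison}
Let $u,v$ be smooth, with $R_u,R_v\in\cK$ and $F(R_v)\geq F(R_u)$. If $v=u$ on $\p X$, then $v\leq u$.
\end{prop}

\begin{proof}
By \eqref{difference}, \eqref{support} and $q\geq0$, we have $\cL(v-u)\geq G(R_v)-G(R_u)\geq0$.
\end{proof}

\section{A priori estimates}

In Sections 3.1--3.3, $u$ is a smooth solution of \eqref{main} with $f>0$.

\subsection{$C^0$ estimates}
For a constant $m\geq1$ let
\[
U=(1-t)\varphi_0+t\varphi_1-mt(1-t).
\]
The tensors $A_U$ and $\nabla U_t$ do not depend on $m$, and by Lemma \ref{positivity}
\[
A_U=(1-t)A_{\varphi_0}+tA_{\varphi_1}+t(1-t)N(\nabla\varphi_1-\nabla\varphi_0)\in\Gamma_k^+ .
\]
By compactness we can fix $\delta\in(0,1]$ with $A_U-\delta g\in\Gamma_k^+$ on $X$. Since $U_{tt}=2m$, we can then fix $m$ so large that $F(R_U-\delta I)\geq\sup f$ on $X$. Thus $R_U-\delta I\in\cK$ and $G(R_U-\delta I)\geq\psi$. Also $R_U\in\cK$, because $I\in\cK$. Put
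\[
w=U-u .
\]
Then $w=0$ on $\p X$, and \eqref{difference} and \eqref{support} give
\begin{equation}\label{Lw}
\cL w\geq\delta\,\cT+q(\nabla w).
\end{equation}

\begin{prop}\label{c0}
We have $-mt(1-t)\leq w\leq0$ and $|w_t|\leq2m$. In particular $|u|+|u_t|\leq C_0$.
\end{prop}

\begin{proof}
Since $\cL w\geq0$, we have $w\leq0$. Since $u_{tt}>0$, we have $u\leq(1-t)\varphi_0+t\varphi_1$, which is the lower bound for $w$. As $u\geq U$ with equality on $\p X$,
\[
U_t(0,\cdot)\leq u_t(0,\cdot)\leq u_t\leq u_t(1,\cdot)\leq U_t(1,\cdot).
\]
So $u_t$ and $U_t$ both lie in the interval $[U_t(0,\cdot),U_t(1,\cdot)]$, whose length is $2m$.
\end{proof}

\begin{cor}\label{mp}
If $\cL v\geq-B\,\cT$ for a constant $B\geq0$, then $v\leq\max_{\p X}v+CB$.
\end{cor}

\begin{proof}
By \eqref{Lw}, $v+Bw/\delta$ attains its maximum on $\p X$. Now use $w\geq-m$.
\end{proof}

\subsection{$C^1$ estimates}
Differentiating \eqref{eqG} along $M$ gives
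\[
\psi_l=a^{\alpha\beta}D_lD_\alpha D_\beta u+(2a^{ij}u_i-\tau u_j)u_{jl}+a^{ij}\nabla_lA_{ij}.
\]
Since $X$ is a product, $D_lD_\alpha D_\beta u-D_\alpha D_\beta D_lu$ vanishes if $\alpha=0$ or $\beta=0$. In the other cases it is bounded by $C|\nabla u|$. Hence the one-form $\nabla u$ satisfies
\begin{equation}\label{Lgrad}
|\cL\nabla u|\leq C(\cT+\tau|\nabla u|).
\end{equation}
For a function $v$ we write $\nabla v_l=(v_{l1},\dots,v_{ln})$ and $Dv_l=v_{lt}\,dt+\nabla v_l$. The product rule reads
\begin{equation}\label{bochner}
\tfrac12\cL|\nabla v|^2=\langle\nabla v,\cL\nabla v\rangle+\sum_l|Dv_l|_a^2 .
\end{equation}

\begin{lemma}\label{gradient}
We have $|\nabla w|\leq Ct(1-t)$. In particular $|\nabla u|\leq C$.
\end{lemma}

\begin{proof}
Use \eqref{Lw}, and then \eqref{key} with $\eta=Dw$ and $\theta=\delta/(8m^2)$. Since $w_t^2\leq4m^2$ and $w\geq-m$,
\begin{equation}\label{barrier}
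\begin{split}
\cL e^w&\geq e^w\left(\delta\,\cT+q(\nabla w)+|Dw|_a^2\right)\\
&\geq e^{-m}\left(\tfrac\delta2\cT+\tfrac\theta4\tau|\nabla w|^2\right)\geq c\left(\cT+\tau|\nabla w|^2\right).
\end{split}
\end{equation}
At a point where $\nabla w\neq0$, choose the frame with $e_1=\nabla w/|\nabla w|$. There $D|\nabla w|=Dw_1$, so
\[
\tfrac12\cL|\nabla w|^2=|\nabla w|\,\cL|\nabla w|+|Dw_1|_a^2 .
\]
Comparing with \eqref{bochner}, we get Kato's inequality $\cL|\nabla w|\geq-|\cL\nabla w|$. The definition of $\cL$ shows that $|\cL\nabla U|\leq C(\cT+\tau|\nabla u|)$. Together with \eqref{Lgrad} and $|\nabla u|\leq C+|\nabla w|^2$, this gives
\[
\cL|\nabla w|\geq-C\left(\cT+\tau|\nabla w|^2\right)\qquad\text{where }\nabla w\neq0 .
\]
By \eqref{barrier} there is therefore a constant $0<B\leq C$ such that the continuous function
\[
h=|\nabla w|+B(e^w-1)
\]
satisfies $\cL h>0$ wherever $\nabla w\neq0$. Where $\nabla w=0$, and in particular on $\p X$, we have $h\leq0$. A positive maximum of $h$ would thus occur at an interior point where $h$ is smooth and $\cL h>0$, which is impossible. Hence $h\leq0$, and
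\[
|\nabla w|\leq B(1-e^w)\leq-Bw\leq Bm\,t(1-t).\qedhere
\]
\end{proof}

\subsection{$C^2$ estimates}
The estimate on the boundary is already contained in Lemma \ref{gradient}.

\begin{cor}\label{boundary}
On $\p X$ we have $|\nabla^2u|+|\nabla u_t|+u_{tt}\leq C$.
\end{cor}

\begin{proof}
The tensors $\nabla^2u$ and $A_u$ are prescribed on $\p X$, and $\sigma_k(A_u)\geq c$ there. Divide the inequality of Lemma \ref{gradient} by $t(1-t)$ and let $t\to0$ or $t\to1$. This bounds $\nabla w_t$, hence $\nabla u_t$, on $\p X$. The equation \eqref{main} then bounds $u_{tt}$.
\end{proof}

Differentiating \eqref{eqG} twice and using the concavity of $G$, we obtain
\begin{equation}\label{twice}
\psi_{tt}\leq\langle a,\p_t^2R_u\rangle,\qquad\Delta\psi\leq\langle a,\Delta R_u\rangle,
\end{equation}
where $\Delta=\nabla_l\nabla_l$.

\begin{lemma}\label{utt}
We have $u_{tt}\leq C$.
\end{lemma}

\begin{proof}
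Since $\langle a,\p_t^2R_u\rangle=\cL u_{tt}-2q(\nabla u_t)$ and $q\geq0$, \eqref{twice} gives $\cL u_{tt}\geq\psi_{tt}\geq-C\cT$. Apply Corollaries \ref{mp} and \ref{boundary}.
\end{proof}

\begin{lemma}\label{hessian}
We have $|\nabla u_t|+|\nabla^2u|\leq C$.
\end{lemma}

\begin{proof}
Let $\Lambda=1+\max_X|\nabla u_t|$. The constants $C$ below do not depend on $\Lambda$. We have
\begin{align*}
\Delta R_u={}&\Delta D^2u+\Delta A-2\sum_lN(\nabla u_l)\\
&+\Delta\nabla u\otimes\nabla u+\nabla u\otimes\Delta\nabla u-\langle\Delta\nabla u,\nabla u\rangle g .
\end{align*}
Clearly $\Delta u_{tt}=(\Delta u)_{tt}$. The Ricci identities and $|\nabla u|\leq C$ give
\begin{gather*}
|\Delta\nabla u-\nabla\Delta u|\leq C,\qquad|\Delta\nabla u_t-\nabla\Delta u_t|\leq C\Lambda,\\
|\Delta\nabla^2u-\nabla^2\Delta u|\leq C(1+|\nabla^2u|).
\end{gather*}
The last error is paired only with the entries $a^{ij}$, which are bounded by $\tau$. So \eqref{twice} yields
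\[
\cL\Delta u\geq2\sum_lq(\nabla u_l)-C\tau|\nabla^2u|-C\Lambda\cT .
\]
By \eqref{bochner} and \eqref{Lgrad},
\[
\cL|\nabla u|^2\geq2\sum_l|Du_l|_a^2-C\cT .
\]
Add these two inequalities, and apply \eqref{key} to each $\eta=Du_l$ with $\theta=1/\Lambda$. We obtain
\[
\cL(\Delta u+|\nabla u|^2)\geq\tau\left(\frac{|\nabla^2u|^2}{2\Lambda}-C|\nabla^2u|\right)-\frac{2|\nabla u_t|^2}{\Lambda}\,\cT-C\Lambda\cT .
\]
The bracket is at least $-C^2\Lambda/2$, and $|\nabla u_t|\leq\Lambda$. Hence $\cL(\Delta u+|\nabla u|^2)\geq-C\Lambda\cT$. Corollaries \ref{mp} and \ref{boundary} now give $\Delta u\leq C\Lambda$, and so $\sigma_1(A_u)\leq C\Lambda$. By \eqref{size} and Lemma \ref{utt},
\[
(\Lambda-1)^2=\max_X|\nabla u_t|^2\leq\max_X\,u_{tt}\,\sigma_1(A_u)\leq C\Lambda .
\]
Therefore $\Lambda\leq C$. Finally $|A_u|\leq\sigma_1(A_u)\leq C$ by \eqref{size}, which bounds $\nabla^2u$.
\end{proof}

\subsection{Existence and uniqueness}
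We use the estimate of Evans and Krylov in its version up to the boundary \cite{Evans,Krylov,CKNS}; see also \cite[Chapter 17]{GT}.

\begin{prop}\label{EK}
Let $\Phi(z,p,P)$ be smooth on an open set $\mathcal O$ of triples $z\in X$, $p\in T_z^*X$, $P\in\operatorname{Sym}^2T_z^*X$. Suppose that $\p\Phi/\p P$ is positive definite, and that each $\Phi(z,p,\cdot)$ is a concave function on a convex set. Consider a family of smooth functions $u$ with fixed smooth boundary values. If $(z,Du,D^2u)$ stays in a fixed compact subset of $\mathcal O$ and the functions $\Phi(z,Du,D^2u)$ are bounded in $C^\infty(X)$, then the family is bounded in $C^{2,\gamma}(X)$ for some $\gamma\in(0,1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Every solution satisfies $R_u\in\cK$, so $A_u\in\Gamma_k^+$ and $u_{tt}>0$, and uniqueness follows from Proposition \ref{comparison}. The estimates are Proposition \ref{c0} and Lemmas \ref{gradient}, \ref{utt} and \ref{hessian}.

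For existence, let $f_s=(1-s)F(R_U)+sf$. Let $J$ be the set of $s\in[0,1]$ for which \eqref{main} with right hand side $f_s$ has a smooth solution $u^s$. Then $0\in J$, with $u^0=U$. By the maximum principle and Schauder theory, $\cL$ is an isomorphism from $\{v\in C^{2,\gamma}(X):v|_{\p X}=0\}$ onto $C^{0,\gamma}(X)$. The implicit function theorem and elliptic regularity show that $J$ is open.

The functions $f_s$ are bounded in $C^\infty(X)$ and have a common positive lower bound. Our estimates therefore bound $u^s$ in $C^2(X)$ uniformly for $s\in J$. Since $F=0$ on $\p\cK$, the matrices $R_{u^s}$ stay in a compact subset of $\cK$. By Lemma \ref{concavity}, Proposition \ref{EK} applies to \eqref{eqG}, and the Schauder estimates then bound all derivatives of $u^s$. So $J$ is closed, and $1\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now let $u^s$ solve \eqref{main} with $f\equiv s\in(0,1]$. These functions are bounded in $C^2(X)$ by Theorem \ref{thm1}, and monotone in $s$ by Proposition \ref{comparison}. As $s\to0$ they converge in $C^1$ to some $u\in C^{1,1}(X)$, and $R_{u^s}\to R_u$ weakly in $L^2$. Since $\overline\cK$ is closed and convex, $R_u\in\overline\cK$ almost everywhere.

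The function $u$ is twice differentiable almost everywhere, and $F=0$ on $\p\cK$. So it suffices to exclude $R_u(z)\in\cK$ at an interior point $z$ of twice differentiability. Suppose this occurs. In a chart $y$ centered at $z$, let $v$ be the second order Taylor polynomial of $u$ minus $\epsilon|y|^2$, with $\epsilon>0$ so small that $R_v(z)\in\cK$. Then $u-v$ has a strict local minimum at $z$, so $u^s-v$ has local minima at points $z_s\to z$. At $z_s$ we have $R_{u^s}\geq R_v$, and hence $s\geq F(R_v(z_s))$ for small $s$. Letting $s\to0$ contradicts $F(R_v(z))>0$.
\end{proof}

\section{Appendix: the concavity of $G$}

We follow Jin \cite[Section 2]{Jin}. The rank one identity in the first step is from \cite{GS}.

\begin{proof}[Proof of Lemma \ref{concavity}]
The function $\sigma_k$ is a sum of principal minors. Choosing a frame in which $Y$ is a multiple of $e_1$, we see that $\sigma_k(r-sY\otimes Y)$ is affine in $s$. It therefore equals $\sigma_k(r)-s\langle T_{k-1}(r),Y\otimes Y\rangle$. For $x>0$ this gives
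\begin{equation}\label{schur}
F(R)=x\,\sigma_k(S),\qquad\text{where }S=S(R)=r-x^{-1}Y\otimes Y .
\end{equation}
We claim that $\cK=\{R:x>0,\ S\in\Gamma_k^+\}$. If $R\in\cK$, then $x\sigma_k(r)\geq F(R)>0$, so $x>0$. On the segment from $r$ to $S$ the function $\sigma_k$ is affine, and it is positive at both ends. Hence the segment stays in the component $\Gamma_k^+$. Conversely, if $x>0$ and $S\in\Gamma_k^+$, then $r=S+x^{-1}Y\otimes Y\in\Gamma_k^+$ and $F(R)>0$. This proves the claim. The inequalities \eqref{size} follow from $\sigma_1(S)>0$ and $|r|^2=\sigma_1(r)^2-2\sigma_2(r)$.

Clearly $\cK$ is open. If $R\in\overline\cK$ and $F(R)\neq0$, then again $x\sigma_k(r)\geq F(R)>0$. So $\sigma_k(r)>0$, which forces $r\in\Gamma_k^+$ and $R\in\cK$. Thus $F=0$ on $\p\cK$.

For $x>0$ and $\xi\in\mathbb R^n$,
\[
S(\xi,\xi)=\min_{s\in\mathbb R}\left(xs^2+2s\langle Y,\xi\rangle+r(\xi,\xi)\right)
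\]
is a minimum of linear functions of $R$. Hence $S$ is a concave function of $R$ in the order of symmetric matrices. By Proposition \ref{garding}, the cone $\cK$ is convex and $\sigma_k^{1/k}(S)$ is concave on it. By \eqref{schur}, $G$ is a weighted geometric mean of the positive concave functions $x$ and $\sigma_k^{1/k}(S)$, so $G$ is concave.

Finally let $\eta=(\eta_0,\xi)\neq0$ and $\zeta=\xi-\eta_0Y/x$. The derivative of $S$ in the direction $\eta\otimes\eta$ is $\zeta\otimes\zeta$. So the derivative of $F$ in this direction is
\[
\eta_0^2\,\sigma_k(S)+x\,\langle T_{k-1}(S),\zeta\otimes\zeta\rangle>0,
\]
and $\p G/\p R$ is positive definite.
\end{proof}

\end{document}
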